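\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\J}{\mathbb J}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ht}{\mathsf T}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
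\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title[Sharp large deviations for the Dean--Kawasaki equation]
{Dean--Kawasaki Equation with Biot--Savart and Keller--Segel Interactions: Sharp Conditions for Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when the two-dimensional Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions satisfies a small-noise large deviation principle in $L^1$ with a good rate function. Let $\eps$ be the noise intensity and $K(\eps)\to\infty$ the Fourier cutoff of the noise. The principle holds if and only if $\eps K^2\to0$ and the product of the mass and the attraction strength is less than $8\pi$. It then holds in $C_tH^{-1}_x\cap L^2_{t,x}$, for the exact square-root coefficient and for limiting initial data of finite Coulomb energy. The earlier results of Ji, Sun and Wu and of Ji rest on an entropy estimate and require $\eps K^4\to0$. We use the Coulomb energy instead. The It\^o correction could then survive in the limit as a pressure supported on the vacuum, and we exclude this by means of an obstacle problem in $H^{-1}$.
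\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Dean--Kawasaki equation \cite{Dea96,Kaw98} is a conservative SPDE for the density of a large system of diffusing particles. It has function-valued solutions once its noise is cut off at a frequency $K$. If $\eps^{-1}$ is the number of particles, one expects the equation to reproduce the large deviations of macroscopic fluctuation theory \cite{MFT} as soon as a cell of side $1/K$ contains many particles, that is, when $\eps K^d\to0$. The large deviation theorems of \cite{FG23,WZ24,JSW26,Ji26} require $\eps K^{d+2}\to0$. This paper closes the gap in dimension two, in the presence of Coulomb interactions, and shows that the resulting conditions are necessary.

Let $\T=\mathbb R^2/\mathbb Z^2$, let $\G$ be the mean-zero Green function, $-\Delta\G=\delta_0-1$, and let $\J$ be the rotation by $\pi/2$. As in \cite{JSW26}, the interaction is
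\[
\V[\rho]=-(\kappa_1+\kappa_2\J)\nabla\G*\rho,\qquad \kappa_1,\kappa_2\in\mathbb R .
\]
The Keller--Segel part is attractive when $-\kappa_1>0$, and $\kappa_2$ is the strength of the Biot--Savart part. We study
\begin{equation}\label{spde}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\V_\gamma[\rho])-\sqrt\eps\,\nabla\cdot\big(s_\eta(\rho)\circ\dot W_K\big),\qquad \rho|_{t=0}=\rho_0^\eps .
\end{equation}
Here $W_K=\sum_{|k|\le K}e_k\beta_k$, where $(e_k)_{k\in\mathbb Z^2}$ is the real Fourier basis and the $\beta_k$ are independent planar Brownian motions. The case of main interest is $\eta=\gamma=0$, with $s_0=\sqrt{\cdot}$ and $\V_0=\V$. We also allow a mollified kernel $\V_\gamma=e^{\gamma\Delta}\V$ and coefficients $s_\eta\in C([0,\infty))\cap C^\infty((0,\infty))$ such that
\[
s_\eta(0)=0,\qquad 0\le s_\eta'(\zeta)\le C_0\zeta^{-1/2},\qquad s_\eta\to\sqrt{\cdot}\ \text{ locally uniformly as }\eta\to0 .
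\]
The noise satisfies
\begin{equation}\label{noise}
F_K:=\sum_{|k|\le K}e_k^2\asymp K^2,\qquad \sum_{|k|\le K}e_k\nabla e_k=0,\qquad N_K:=\sum_{|k|\le K}|\nabla e_k|^2\asymp K^4,
\end{equation}
and $F_K$, $N_K$ do not depend on $x$.

\subsection{Main Results}
Fix $T>0$, write $Q_\tau=(0,\tau)\times\T$, and set
\[
\X=C([0,T];H^{-1}(\T))\cap L^2(Q_T),\qquad
\Ent=\Big\{\rho\in L^1(\T):\rho\ge0,\ \int\rho\log\rho<\infty\Big\}.
\]
Let $\rho_0\in H^{-1}(\T)$ be a nonnegative measure of mass $M>0$. Every nonzero element of $\Ent$ is such a measure. The skeleton equation is
\begin{equation}\label{ske}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\V[\rho])-\nabla\cdot(\sqrt\rho\,g),\qquad\rho|_{t=0}=\rho_0 .
\end{equation}
By a solution on $[0,\tau]$ we mean a nonnegative distributional solution in $L^2(Q_\tau)$. For $\rho\in L^1(Q_T)$ define
\begin{equation}\label{rate}
\I(\rho)=\tfrac12\inf\big\{\|g\|_{L^2(Q_T)}^2:\rho\text{ solves \eqref{ske} on }[0,T]\big\},\qquad\inf\emptyset=\infty .
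\end{equation}
By Lemma~\ref{lem:ske}, $\I=\infty$ outside $\X$. When $\rho_0\in\Ent$, the same lemma and the Riesz representation theorem identify $\I$ with the variational rate function of \cite{JSW26} for paths starting from $\rho_0$.

Throughout, $\rho^\eps$ is any probabilistically weak renormalized kinetic solution of \eqref{spde} on $[0,T]$ (Definition~\ref{def:sol}), and $\mu^\eps$ is its law. The initial data are deterministic, and as $\eps\to0$ we assume
\begin{equation}\label{standing}
K(\eps)\to\infty,\qquad\eta(\eps)\to0,\qquad\gamma(\eps)\to0,\qquad \Ent\ni\rho_0^\eps\to\rho_0\ \text{ in }H^{-1}.
\end{equation}
No rate is imposed on $\eta$ or $\gamma$, and both may vanish identically. All large deviation principles (LDPs) have speed $\eps^{-1}$.

\begin{theorem}[Sharp LDP]\label{thm:main}
Under \eqref{standing}, the following are equivalent.
\begin{enumerate}
\item[(i)] $-\kappa_1M<8\pi$ and $\eps K(\eps)^2\to0$.
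\item[(ii)] The laws $\mu^\eps$ satisfy the LDP on $\X$, and hence on $L^1(Q_T)$, with good rate function $\I$.
\item[(iii)] The laws $\mu^\eps$ satisfy an LDP on $L^1(Q_T)$ with some good rate function.
\end{enumerate}
\end{theorem}

The mass condition is needed only for the upper bound on unbounded sets and for the compactness of the level sets.

\begin{theorem}[Arbitrary mass]\label{thm:local}
Assume \eqref{standing} and $\eps K(\eps)^2\to0$, with no condition on $M$. For every open set $O\subset\X$,
\begin{equation}\label{LB}
\liminf_{\eps\to0}\eps\log\mu^\eps(O)\ge-\inf_O\I .
\end{equation}
For every closed set $D\subset\X$ that is bounded in $C([0,T];H^{-1})$,
\begin{equation}\label{UB}
\limsup_{\eps\to0}\eps\log\mu^\eps(D)\le-\inf_D\I .
\end{equation}
\end{theorem}

\begin{remark}
Solutions with finite-entropy data exist for all $\eps$ and $K$ in the following cases:
\begin{itemize}
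\item $\eta=\gamma=0$ and $-\kappa_1\|\rho^\eps_0\|_{L^1}<8\pi$, by \cite[Theorem 1.1]{Ji26};
\item $\gamma=0$ and $\eta\ge0$, under a smallness condition on the attraction, by \cite[Theorem 1.2]{JSW26};
\item $\eta=0$ and $\gamma>0$, for every mass, by \cite[Theorem 1.2]{WWZ}.
\end{itemize}
The proofs below do not use these results, nor uniqueness for \eqref{spde} or \eqref{ske}. For $\gamma=0$ and $-\kappa_1M\ge8\pi$ we do not construct solutions, and the theorems apply to whichever global solutions exist. We also do not address LDPs on spaces of measure-valued paths when (i) fails.
\end{remark}

\subsection{Related Literature}
Fehrman and Gess developed the kinetic theory of conservative SPDEs with square-root noise \cite{FG24}. They proved the LDP without interaction under $\eps K^{d+2}\to0$ \cite{FG23}. Wang, Wu and Zhang \cite{WWZ} and Wu and Zhang \cite{WZ24} extended these results, with the same scaling, to kernels satisfying a Ladyzhenskaya--Prodi--Serrin condition. That condition excludes the Coulomb kernel.

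Our starting point is the paper of Ji, Sun and Wu \cite{JSW26}. For $\eta>0$ and small attraction, their Theorem~1.3 gives the upper bound on $L^1(Q_T)$ and a lower bound restricted to paths in $L^\infty_tW^{1,p}_x$, $p>2$. It assumes that $\eps K^4\to0$ and that $\eps K^4\|s_\eta'\|_\infty^2$ is bounded. The strongest earlier result we know is due to Ji \cite[Theorem 1.3]{Ji26}. It gives the full LDP on $L^1(Q_T)$ for $\eta=\gamma=0$, finite-entropy data and $-\kappa_1M<8\pi$, under $\eps K^4\to0$. Thus the unrestricted lower bound, the exact square root and the sufficiency of the threshold $8\pi$ were first obtained in \cite{Ji26}.

What Theorem~\ref{thm:main} adds is the scaling $\eps K^2\to0$, the necessity of both conditions, the topology of $\X$, and data of infinite entropy in the limit. To our knowledge the scaling is new even for $\kappa_1=\kappa_2=0$. Theorem~\ref{thm:local} gives bounds at critical and supercritical mass. Small-noise results for a different, additive-noise model are in \cite{MM24}.

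Several ingredients come from earlier work. Fehrman \cite{Feh25} discovered that an $H^{-1}$ estimate makes $\log\rho$ integrable, and Proposition~\ref{prop:energy} is a multiscale version of his estimate. Chen and Ge \cite{CG22} used the Coulomb energy in the LDP for point vortices. The free-energy bound below $8\pi$ is classical \cite{BDP06} and was applied to \eqref{ske} in \cite{Ji26}. Our changes of measure follow the relative entropy method \cite{Mar10,Leo12}, which \cite{JSW26} also uses for the lower bound.

\subsection{Key ideas and technical comments}
The entropy estimate for \eqref{spde} has an It\^o term of size $\eps N_K\asymp\eps K^4$. It gives no uniform control of the Fisher information when $K^{-4}\ll\eps\ll K^{-2}$. The Coulomb energy has an It\^o term of size only $\eps F_K\asymp\eps K^2$, but two difficulties come with it.

\textbf{Compactness without Fisher information.} While the Coulomb energy stays bounded, small balls carry little mass. This makes the interaction and the control small on high frequencies, and gives strong compactness in $L^2(Q_T)$ up to the time when the energy reaches a given level. The free energy is used only for the limiting deterministic equation, to show that a high enough level is never reached.

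\textbf{The vacuum pressure.} For $\eta=0$ the It\^o correction is $\frac{\eps F_K}{8}\Delta\log\rho$. The energy estimate bounds $p=\frac{\eps F_K}{8}\log^-\rho$ in $L^1$, but does not make it small. A limit could therefore solve \eqref{ske} with an extra term $-\Delta p$, where $p$ is a measure living on the vacuum. To exclude this, we follow half the squared $H^{-1}$ distance from $\rho$ to the convex set $\{u\ge\delta\}$. This quantity is $O(\delta^2)$. The pressure decreases it by $\delta$ times the mass of $p$, whereas the control increases it by only $o(\delta)$. Hence $p=0$.

\subsection{Criticality of the scaling regime}
The following heuristic explains the exponent. Under the change of variables $(t,x)\mapsto(K^2t,Kx)$ the noise has unit correlation length and intensity $\eps K^2$. If $\eps K^2$ does not vanish, the density should fluctuate by an amount of order one within times of order $K^{-2}$ or less. Proposition~\ref{prop:scaling} makes this precise and shows that tightness in $L^1(Q_T)$ then fails.

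\subsection{Structure of the paper}
Section~\ref{sec:prelim} defines solutions and collects deterministic estimates. Section~\ref{sec:energy} proves the stochastic energy inequalities, and Section~\ref{sec:compact} derives compactness from them. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:opt} proves necessity and completes the proof of Theorem~\ref{thm:main}.

\subsection{Use of notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\la\cdot,\cdot\ra$ for the pairing on $\T$, and $\bar f$ for the mean of $f$. Let $\Ht_\ell=e^{\ell\Delta}$, with kernel $\mathsf k_\ell$, and let $\Ht_\infty f=\bar f$. We abbreviate $\G f=\G*f$ and $\|f\|_{-1}=\|\nabla\G f\|_2$. For $\ell\in(0,\infty]$ put
\[
\G_\ell=(1-\Ht_\ell)\G,\qquad \cE_\ell(f)=\tfrac12\la f,\G_\ell f\ra,\qquad\cD_\ell(f)=\la f,f-\Ht_\ell f\ra .
\]
Thus $-\Delta\G_\ell=1-\Ht_\ell$, and $\cE:=\cE_\infty=\frac12\|\cdot\|_{-1}^2$ is the Coulomb energy. The entropy is $\cH(f)=\int f\log f$, and $P_K$ is the projection onto the modes $|k|\le K$. Constants $C$ may depend on $T$, $\kappa_1$, $\kappa_2$, $C_0$ and $M$.

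\section{Preliminaries}\label{sec:prelim}

In statements about a single solution of \eqref{spde} we write $s=s_\eta$ and $\V=\V_\gamma[\rho]$.

\begin{definition}[Renormalized kinetic solution]\label{def:sol}
A solution of \eqref{spde} is defined on a filtered probability space that satisfies the usual conditions and carries the Brownian motions $\beta_k$. It consists of a nonnegative adapted process $\rho$ with continuous paths in $L^1(\T)$, and an adapted nonnegative Radon measure $q$ on $[0,T]\times\T\times(0,\infty)$, with the following properties.
\begin{enumerate}
\item Almost surely, $\|\rho_t\|_1=\|\rho_0^\eps\|_1$ for all $t$, and $\nabla\sqrt\rho\in L^2(Q_T)$.
\item For some $L_j\to\infty$, $q([0,T]\times\T\times[L_j,L_j+1])\to0$ in probability.
\item For every $\varphi\in C^\infty(\T)$ and every $S$ with $S(0)=0$ and $S'\in C_c^\infty((0,\infty))$, almost surely for all $t$,
\begin{align*}
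\la S(\rho_t)-S(\rho_0^\eps),\varphi\ra={}&-\int_0^t\big\la\big(1+\tfrac{\eps F_K}2s'(\rho)^2\big)\nabla S(\rho),\nabla\varphi\big\ra
-\int_0^t\la S'(\rho)\nabla\cdot(\rho\V),\varphi\ra\\
&+\frac{\eps N_K}2\int_0^t\la(S''s^2)(\rho),\varphi\ra-\int_{[0,t]\times\T\times(0,\infty)}S''(\zeta)\varphi(x)\,\dd q\\
&-\sqrt\eps\int_0^t\la S'(\rho)\varphi,\nabla\cdot(s(\rho)\dd W_K)\ra .
\end{align*}
\end{enumerate}
\end{definition}

The solutions of \cite[Definition 2.1]{JSW26} and \cite[Definition 3.1]{Ji26} have these properties: test the kinetic equation with $\varphi(x)S'(\zeta)$. An identity for almost every $t$ extends to all $t$ by right continuity, after any mass of $q$ at $t=T$ is discarded. By (1) and the Gagliardo--Nirenberg inequality, $\rho\in L^2(Q_T)$ almost surely.

It is convenient to remove all derivatives of $\rho$ from (3). Put
\[
\Phi_S(\zeta)=\frac{\eps F_K}2\int_1^\zeta S's'^2,\quad\ \Sigma_S(\zeta)=\int_0^\zeta S's',\quad\ A_S(\zeta)=\int_0^\zeta S''s,\quad\ B_S(\zeta)=\int_0^\zeta\xi S''(\xi)\,\dd\xi,
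\]
so that $\Sigma_S+A_S=S's$ and $S+B_S=\zeta S'$. By the chain rule, (3) says that
\begin{equation}\label{ren}
\dd S(\rho)=\big[\Delta(S+\Phi_S)(\rho)-\nabla\cdot(S(\rho)\V)\big]\dd t+\dd\m_S-\sqrt\eps\,\nabla\cdot(\Sigma_S(\rho)\dd W_K)-\sqrt\eps\,A_S(\rho)\nabla\cdot\dd W_K
\end{equation}
in the sense of distributions. Here $\m_S$ is the measure on $[0,T]\times\T$ given by
\[
\m_S=\Big[\frac{\eps N_K}2(S''s^2)(\rho)-B_S(\rho)\nabla\cdot\V\Big]\dd t\,\dd x-q_S,\qquad q_S=\int_0^\infty S''(\zeta)\,q(\cdot,\dd\zeta),
\]
and $\nabla\cdot\V=\kappa_1(\Ht_\gamma\rho-\bar\rho)$.

The next lemma contains the estimates we need on the Coulomb field.

\begin{lemma}\label{lem:coulomb}
For $f\in L^2(\T)$ and $\ell\in(0,\infty]$,
\begin{equation}\label{L4}
\|\nabla\G_\ell f\|_4^2\le C\min(\|f\|_1,\|f\|_{-1})\,\|f\|_2 .
\end{equation}
If $f\ge0$ and $\ell\le1/4$, then
\begin{equation}\label{small}
\|\nabla\G_\ell f\|_4^2\le C\,\frac{\bar f+\|f\|_{-1}}{\sqrt{\log(1/\ell)}}\,\|f\|_2 .
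\end{equation}
\end{lemma}

\begin{proof}
Since $\Ht_\ell$ contracts $L^4$, it suffices to prove \eqref{L4} for $\ell=\infty$. The first bound follows from $\|\nabla\G f\|_4\le C\|f\|_{4/3}$ and interpolation. The second is Ladyzhenskaya's inequality.

For \eqref{small} we use Hedberg's argument \cite{Hed72}. The function $\sigma\mapsto\sigma\mathsf k_\sigma(x)=\frac1{4\pi}\sum_{n\in\mathbb Z^2}e^{-|x+n|^2/4\sigma}$ is nondecreasing, hence so is $\sigma\mapsto\sigma\Ht_\sigma f(x)$. Put $a=2\ell\|\Ht_{2\ell}f\|_\infty$ and $\lambda_k=4\pi^2|k|^2$. Then
\[
a\log\frac1{2\ell}\le\Big\|\int_{2\ell}^1\Ht_\sigma f\,\dd\sigma\Big\|_\infty\le\bar f+\|f\|_{-1}\Big(\sum_{k\ne0}\frac{e^{-4\ell\lambda_k}}{\lambda_k}\Big)^{1/2}\le C(\bar f+\|f\|_{-1})\sqrt{\log(1/\ell)} .
\]
Let $f^*=\sup_\sigma\Ht_\sigma f$. Since $|\nabla\mathsf k_\sigma|\le C\sigma^{-1/2}\mathsf k_{2\sigma}$,
\[
|\nabla\G_\ell f|\le\int_0^\ell|\nabla\Ht_\sigma f|\,\dd\sigma\le C\int_0^\infty\sigma^{-1/2}\min(f^*,a/\sigma)\,\dd\sigma\le C\sqrt{af^*}.
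\]
The maximal inequality $\|f^*\|_2\le C\|f\|_2$ gives \eqref{small}.
\end{proof}

We use the Moser--Trudinger inequality \cite{Fon93} in the form $\log\int e^u\le\frac1{16\pi}\|\nabla u\|_2^2+C$ for $u\in H^1(\T)$ with $\bar u=0$. Let $f>0$ be smooth with mass $M$. Taking $u=\frac{8\pi}M\G f$ in $\la f,u\ra\le\int f\log(f/M)+M\log\int e^u$, we get
\begin{equation}\label{HLS}
\frac{8\pi}M\,\cE(f)\le\cH(f)+C .
\end{equation}

Now let $\rho$ solve \eqref{ske} on $[0,\tau]$. Its mass is $M$ at all times. We may and do take $g=0$ on $\{\rho=0\}$, and we set
\[
h=g+\sqrt\rho\,\V[\rho],\qquad\F=\sqrt\rho\,h,\qquad h^\sigma=\Ht_\sigma\F/\sqrt{\Ht_\sigma\rho}.
\]
By \eqref{L4}, $\nabla\G\rho\in L^4(Q_\tau)$, $h\in L^2(Q_\tau)$ and $\F\in L^{4/3}(Q_\tau)$. The Cauchy--Schwarz inequality gives $|h^\sigma|^2\le\Ht_\sigma|h|^2$, and the right side converges to $|h|^2$ in $L^1$. Moreover $h^\sigma\to h$ in measure on $\{\rho>0\}$, and $h=0$ elsewhere. Therefore
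\begin{equation}\label{hsigma}
h^\sigma\to h\quad\text{in }L^2(Q_\tau)\text{ as }\sigma\to0 .
\end{equation}

\begin{lemma}\label{lem:ske}
A solution of \eqref{ske} on $[0,\tau]$ belongs to $C([0,\tau];H^{-1})$ and satisfies
\begin{equation}\label{ske-energy}
\cE_\ell(\rho_t)-\cE_\ell(\rho_r)+\int_r^t\cD_\ell(\rho)=\int_r^t\la\F,\nabla\G_\ell\rho\ra\qquad(r\le t,\ 0<\ell\le\infty).
\end{equation}
If $\rho_{t_0}\in\Ent$, then $\nabla\sqrt\rho\in L^2((t_0,\tau)\times\T)$, and for $t\in[t_0,\tau]$,
\begin{equation}\label{free}
\Big(\frac{8\pi}M+\kappa_1\Big)\cE(\rho_t)\le\cH(\rho_{t_0})+\kappa_1\cE(\rho_{t_0})+\frac14\|g\|_{L^2(Q_\tau)}^2+C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Ht_\sigma\rho$ is smooth in space, absolutely continuous in time, and solves the heat equation with flux $\Ht_\sigma\F$. The energy identity for $z=(\Ht_\sigma-\Ht_{\sigma'})\rho$ gives
\[
\sup_t\cE(z_t)\le\cE(z_0)+2\|\F\|_{L^{4/3}(Q_\tau)}\|\nabla\G z\|_{L^4(Q_\tau)} .
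\]
Hence $\Ht_\sigma\rho$ converges in $C([0,\tau];H^{-1})$, and \eqref{ske-energy} follows by letting $\sigma\to0$.

Since $\Ht_\sigma\rho$ is bounded away from zero, with $v^\sigma=2\nabla\sqrt{\Ht_\sigma\rho}$ we have
\[
\cH(\Ht_\sigma\rho_t)-\cH(\Ht_\sigma\rho_{t_0})=\int_{t_0}^t\la h^\sigma-v^\sigma,v^\sigma\ra .
\]
Also $\cH(\Ht_\sigma\rho_{t_0})\le\cH(\rho_{t_0})$, and $\cH$ is bounded below. Thus $v^\sigma$ is bounded in $L^2$ and converges weakly to $v=2\nabla\sqrt\rho$. By \eqref{HLS} and \eqref{hsigma},
\[
\frac{8\pi}M\cE(\rho_t)\le C+\cH(\rho_{t_0})+\int_{t_0}^t\la h-v,v\ra .
\]
Put $w=\sqrt\rho\,\nabla\G\rho$, so that $h=g-\kappa_1w-\kappa_2\J w$. Integration by parts gives $\la v,w\ra=\cD_\infty(\rho)$ and $\la v,\J w\ra=0$. Hence \eqref{ske-energy} reads $\cE(\rho_t)-\cE(\rho_{t_0})=\int_{t_0}^t\la h-v,w\ra$. Adding $\kappa_1$ times this identity gives \eqref{free}, because
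\[
\la h-v,v+\kappa_1w\ra=\la g-(v+\kappa_1w),v+\kappa_1w\ra\le\tfrac14\|g\|_2^2 .\qedhere
\]
\end{proof}

\section{Energy estimates}\label{sec:energy}

In this section all parameters of \eqref{spde} are fixed, and $\rho$ is a solution with positive mass. Define
\[
\Phi(\zeta)=\frac{\eps F_K}2\int_1^\zeta s'^2,\qquad p=\Phi^-(\rho)\in[0,\infty] .
\]
Note that $|\Phi(\zeta)|\le C\eps F_K|\log\zeta|$. The point of the next proposition is that $N_K$ does not appear in it.

\begin{proposition}\label{prop:energy}
Almost surely $\rho\in\X$ and $p\in L^1(Q_T)$. For every $\varphi\in C^\infty(\T)$ and $\ell\in(0,\infty]$, almost surely for all $0\le r\le t\le T$,
\begin{equation}\label{weak}
\la\rho_t-\rho^\eps_0,\varphi\ra=\int_0^t\big[\la\rho+\Phi^+(\rho)-p,\Delta\varphi\ra+\la\rho\V,\nabla\varphi\ra\big]+\sqrt\eps\int_0^t\la s(\rho)\nabla\varphi,\dd W_K\ra
\end{equation}
and
\begin{multline}\label{energy}
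\cE_\ell(\rho_t)-\cE_\ell(\rho_r)+\int_r^t\big[\cD_\ell(\rho)+\la p,\Ht_\ell\rho\ra\big]\\
\le\int_r^t\la\rho\V,\nabla\G_\ell\rho\ra+\sqrt\eps\int_r^t\la s(\rho)\nabla\G_\ell\rho,\dd W_K\ra+C\eps F_K\int_r^t(1+\|\rho\|_2^2),
\end{multline}
where $C$ depends only on $C_0$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Limits of stochastic integrals are taken in probability, uniformly in time.

\textbf{Step 1: Large values.} We claim that \eqref{ren} holds whenever $S$ vanishes near zero and $S''\in C_c^\infty((0,\infty))$. Apply \eqref{ren} to the function $S_j$ with $S_j'=S'(1-\vartheta(\cdot-L_j))$. When $S$ is replaced by $S_j$, the functions $S$, $\Phi_S$, $B_S$ and $S''s^2$ change by $O(\zeta\one_{\zeta\ge L_j})$, while $\Sigma_S$ and $A_S$ change by $O(\sqrt\zeta\one_{\zeta\ge L_j})$. By Definition~\ref{def:sol}(2), $q_{S_j}\to q_S$ in total variation, in probability. Since $\rho\in L^2(Q_T)$, every term converges.

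\textbf{Step 2: The potential is bounded.} Choose $S_j$ vanishing near zero with $0\le S_j''\in C_c^\infty((1,\infty))$ and $S_j''\uparrow\zeta^{-1}\one_{\zeta>1}$. Then $S_j''s^2\le C$, $B_{S_j}\le\zeta$ and $A_{S_j}\le C\sqrt\zeta$. Test \eqref{ren} with $\varphi=1$ and use $q_{S_j}\ge0$. The stochastic integral has quadratic variation at most $C\eps N_KT\bar\rho$, so $\sup_t\int S_j(\rho_t)$ is bounded in probability as $j\to\infty$. By monotone convergence, $\sup_t\int\rho_t\log^+\rho_t<\infty$ almost surely. The inequality $ab\le a\log^+a+e^b$ and the integrability of $e^{|\G|}$ then give
\[
\Lambda:=\sup_t\big\||\G|*\rho_t\big\|_\infty<\infty\quad\text{almost surely}.
\]
In particular $\|\rho_t-\rho_r\|_{-1}^2\le2\Lambda\|\rho_t-\rho_r\|_1$, and so $\rho\in\X$.

\textbf{Step 3: Small values.} Now let $S_j(0)=0$ and $S_j'(\zeta)=\vartheta(2^j\zeta-1)$ for $j\ge1$. Write $u_j=S_j(\rho)$, and replace the subscript $S_j$ by $j$. We have $u_j\uparrow\rho$ and
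\[
|u_j-\rho|+|B_j|\le C2^{-j},\qquad|\Sigma_j-s|+|A_j|\le C2^{-j/2},\qquad S_j''s^2\le C\one_{[2^{-j},2^{1-j}]} .
\]
Hence $\m_j+q_j\to0$ in $L^1(Q_T)$. Testing \eqref{ren} with $\varphi=1$ and using conservation of mass shows that $\m_j([0,T]\times\T)\to0$ in probability. Since $q_j\ge0$, the total variation $\|\m_j\|$ tends to zero in probability. This is the argument of \cite[Proposition 4.6]{FG24}.

\textbf{Step 4: It\^o's formula.} Apply It\^o's formula to $\cE_\ell(\Ht_\sigma u_j)$ for $\sigma>0$. The second-order term is at most
\[
\eps\sum_{|k|\le K}\sum_{i=1}^2\big(\|\Sigma_j(\rho)e_k\|_2^2+\|A_j(\rho)\partial_ie_k\|_2^2\big)\le C\eps\big(F_K\bar\rho+2^{-j}N_K\big).
\]
Since $|\G_\ell\Ht_{2\sigma}u_j|\le2\Lambda$, the measure $\m_j$ contributes at most $2\Lambda\|\m_j\|$. In the other terms we can let $\sigma\to0$, because $u_j,\Phi_j(\rho)\in L^2(Q_T)$ and $\V,\Sigma_j(\rho),\nabla\G_\ell u_j\in L^4(Q_T)$. This gives
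\begin{multline*}
\cE_\ell(u_j)\Big|_r^t+\int_r^t\big[\cD_\ell(u_j)+\la\Phi_j(\rho),u_j-\Ht_\ell u_j\ra\big]\\
\le\int_r^t\la u_j\V,\nabla\G_\ell u_j\ra+\sqrt\eps\int_r^t\la\Sigma_j(\rho)\nabla\G_\ell u_j,\dd W_K\ra+C\eps F_K\bar\rho\,(t-r)+R_j .
\end{multline*}
The remainder $R_j$ collects $2\Lambda\|\m_j\|$, $C\eps2^{-j}N_KT$ and the oscillation of the stochastic integral containing $A_j$. It tends to zero in probability.

Since $u_j\Phi_j^-(\rho)\le C\eps F_K$ and $\Phi_j^+(\rho)=\Phi^+(\rho)\le C\eps F_K\rho$,
\[
\la\Phi_j(\rho),u_j-\Ht_\ell u_j\ra\ge\la\Phi_j^-(\rho),\Ht_\ell u_j\ra-C\eps F_K(1+\|\rho\|_2^2).
\]
As $\Phi_j^-(\rho)\uparrow p$, monotone convergence along a subsequence proves \eqref{energy}. The case $\ell=\infty$ shows that $p\in L^1(Q_T)$. We can then let $j\to\infty$ in \eqref{ren} by dominated convergence, which proves \eqref{weak}.
\end{proof}

\section{Compactness}\label{sec:compact}

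We first isolate the deterministic content of Proposition~\ref{prop:energy}. Let $\mathcal L=\{\infty,\frac14,\frac15,\dots\}$.

\begin{definition}\label{def:adm}
Let $\rho_n\in\X$ be nonnegative with constant mass $M_n$ and $\rho_n(0)\to\rho_0$ in $H^{-1}$. Let $0\le p_n\in L^1(Q_T)$, and let $(g_n)$ be bounded in $L^2(Q_T)$. The sequence $(\rho_n,p_n,g_n)$ is \emph{admissible} if there are $\eta_n,\gamma_n\to0$ such that, with
\[
\F_n=\rho_n\V_{\gamma_n}[\rho_n]+s_{\eta_n}(\rho_n)g_n,
\]
the following hold for $k\in\mathbb Z^2$, $\ell\in\mathcal L$ and $0\le r\le t\le T$:
\begin{align}
&\Big|\la\rho_n(t)-\rho_n(0),e_k\ra-\int_0^t\big[\la\rho_n-p_n,\Delta e_k\ra+\la\F_n,\nabla e_k\ra\big]\Big|\le o(1)\Big(1+\int_0^t\|\rho_n\|_2^2\Big),\label{A1}\\
&\cE_\ell(\rho_n)\Big|_r^t+\int_r^t\big[\cD_\ell(\rho_n)+\la p_n,\Ht_\ell\rho_n\ra-\la\F_n,\nabla\G_\ell\rho_n\ra\big]\le o(1)\Big(1+\int_0^t\|\rho_n\|_2^2\Big).\label{A2}
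\end{align}
Here $o(1)\to0$ as $n\to\infty$ for each fixed $k$ or $\ell$, uniformly in $r$ and $t$.
\end{definition}

\begin{lemma}\label{lem:select}
Assume \eqref{standing}, and let $\eps_n\to0$ with $\eps_nK(\eps_n)^2\to0$. Let $\rho_n=\rho^{\eps_n}$ be defined under $\Pp_n$, with associated function $p_n$. Let $\Qq_n\ll\Pp_n$, and suppose that under $\Qq_n$
\[
\sqrt{\eps_n}\,W_K=\sqrt{\eps_n}\,\widetilde W_K+\int_0^\cdot g_n,
\]
where $\widetilde W_K=\sum_{|k|\le K}e_k\widetilde\beta_k$ for independent $\Qq_n$-Brownian motions $\widetilde\beta_k$. Then there are events $\Omega_n$ with $\Qq_n(\Omega_n)\to1$ and the following property. If $\omega_n\in\Omega_n$ and $(g_n(\omega_n))$ is bounded in $L^2(Q_T)$, then $(\rho_n,p_n,g_n)(\omega_n)$ is admissible.
\end{lemma}

\begin{proof}
The relations \eqref{weak} and \eqref{energy} hold $\Qq_n$-almost surely. The integrands $f=s(\rho_n)\nabla e_k$ and $f=s(\rho_n)\nabla\G_\ell\rho_n$, $\ell\in\mathcal L$, form a countable family. By \eqref{L4}, each satisfies $\|f\|_2^2\le C_f(1+\|\rho_n\|_2^2)$ with $C_f$ independent of $n$.

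The local martingale $Y=\sqrt{\eps_n}\int_0^\cdot\la f,\dd\widetilde W_K\ra$ has quadratic variation at most $\eps_n\int_0^\cdot\|f\|_2^2$. Apply the maximal inequality to the stochastic exponentials of $\pm\eps_n^{-1/2}Y$. With $\Qq_n$-probability at least $1-2\exp(-\eps_n^{-1/4})$,
\[
|Y_t|\le\eps_n^{1/4}+\tfrac12\sqrt{\eps_n}\int_0^t\|f\|_2^2\qquad\text{for all }t\le T .
\]
Let $\Omega_n$ be the event on which this holds for the first $\lfloor1/\eps_n\rfloor$ integrands and Proposition~\ref{prop:energy} holds for all $e_k$ and all $\ell\in\mathcal L$. The remaining error terms carry the factor $\eps_nF_{K(\eps_n)}\to0$.
\end{proof}

The pressure will be removed by the next lemma. For $0<\delta<M$ let
\[
\cC_\delta=\{u\in H^{-1}:u\ge\delta,\ \bar u=M\}.
\]
This set is closed and convex. Let $\Pi_\delta$ be the nearest-point projection onto it for $\|\cdot\|_{-1}$. If $f\ge0$ has mass $M$, then $(1-\delta/M)f+\delta\in\cC_\delta$, and therefore
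\begin{equation}\label{dist}
\|f-\Pi_\delta f\|_{-1}\le\frac\delta M\|f\|_{-1} .
\end{equation}
Computing $\Pi_\delta f$ is an obstacle problem, and the first part of the proof below is the usual regularity argument for such problems \cite{KS80}.

\begin{lemma}\label{lem:proj}
Let $0\le f\in L^2(\T)$ have mass $M$ and $\cE(f)\le R$. Put $u=\Pi_\delta f$. Then $\|u\|_2\le\|f\|_2$ and $\int_{\{u=\delta\}}f\le\delta$. Moreover, for every $h\in L^2(\T;\mathbb R^2)$,
\begin{equation}\label{key}
\la\sqrt f\,h,\nabla\G(f-u)\ra-\la f,f-u\ra\le C_R\,\delta\int_{\{u=\delta\}}|h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\G(u-f)$, so that $\Delta w=f-u$. The projection satisfies
\begin{equation}\label{VI}
\la u'-u,w\ra\ge0\qquad\text{for all }u'\in\cC_\delta .
\end{equation}
The choice $u'=\Ht_\sigma u$ gives $\la\G_\sigma u,u\ra\le\la\G_\sigma u,f\ra$. By the Cauchy--Schwarz inequality, $\la\G_\sigma u,u\ra\le\la\G_\sigma f,f\ra$. On nonzero modes the Fourier multipliers of $\sigma^{-1}\G_\sigma$ increase to $1$ as $\sigma\downarrow0$. Since $\bar u=\bar f$, we obtain $\|u\|_2\le\|f\|_2$ and $\la u,f-u\ra\ge0$. Thus $w\in H^2\subset C(\T)$ and
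\begin{equation}\label{diss}
\la f,f-u\ra\ge\|\Delta w\|_2^2 .
\end{equation}

Let $x_0$ be a minimum point of $w$. Take $u'=\delta+(M-\delta)\mathsf k_\sigma(\cdot-x_0)$ in \eqref{VI} and let $\sigma\to0$. This gives $\la u-\delta,w-\min w\ra\le0$, so $w=\min w$ almost everywhere on $\{u>\delta\}$. Consequently $\nabla w=0$ and $f-u=\Delta w=0$ almost everywhere on that set. As $f$ and $u$ have the same mass, $\int_{\{u=\delta\}}f=\delta|\{u=\delta\}|\le\delta$.

On $\{u=\delta\}$ we have $f=\delta+\Delta w$. By \eqref{dist}, $\|\nabla w\|_2\le C_R\delta$. Using \eqref{L4} and Poincar\'e's inequality,
\[
\int f|\nabla w|^2\le\delta\|\nabla w\|_2^2+\|\Delta w\|_2\|\nabla w\|_4^2\le(\delta+C\|\nabla w\|_2)\|\Delta w\|_2^2\le C_R\,\delta\,\|\Delta w\|_2^2 .
\]
Since $\nabla w$ vanishes off $\{u=\delta\}$, Young's inequality gives
\[
|\la\sqrt f\,h,\nabla w\ra|\le\|\Delta w\|_2^2+C_R\,\delta\int_{\{u=\delta\}}|h|^2 .
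\]
Together with \eqref{diss} this proves \eqref{key}.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $(\rho_n,p_n,g_n)$ be admissible. Let $\tau_n\in[0,T]$ be such that $\cE(\rho_n(t))\le R$ for $t\le\tau_n$. Define $\widetilde\rho_n=\rho_n$ on $[0,\tau_n]$ and $\widetilde\rho_n(t)=\Ht_{t-\tau_n}\rho_n(\tau_n)$ for $t>\tau_n$. Then, along a subsequence,
\[
\tau_n\to\tau,\qquad g_n\rightharpoonup g\ \text{ in }L^2(Q_T),\qquad\widetilde\rho_n\to\rho\ \text{ in }\X,
\]
and $\rho$ solves \eqref{ske} on $[0,\tau]$ with control $g$.
\end{proposition}

\begin{proof}
We may assume that $\tau_n\to\tau$ and $g_n\rightharpoonup g$. Work on $[0,T']$ with $T'=T+1$, and write $Q=Q_{T'}$. Rename $\widetilde\rho_n$ as $\rho_n$, and set $p_n$, $g_n$ and $\F_n$ equal to zero after $\tau_n$. Then \eqref{A1}, \eqref{A2} and $\cE(\rho_n)\le R$ hold on all of $[0,T']$. Constants may depend on $R$ and on the bound for $g_n$, and $n$ is large.

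\textbf{Step 1: Uniform bounds.} Write $\G=\G_\ell+\Ht_\ell\G$. The operator $\nabla\Ht_\ell\G$ maps $L^1$ to $L^\infty$. Hence \eqref{small} gives, for every $\alpha>0$,
\[
\|\nabla\G\rho_n\|_4^2\le\alpha\|\rho_n\|_2+C_\alpha .
\]
By H\"older's and Young's inequalities, with $\alpha$ small,
\[
|\la\F_n,\nabla\G\rho_n\ra|\le C\|\rho_n\|_2\|\nabla\G\rho_n\|_4^2+\|g_n\|_2^2\le\tfrac12\|\rho_n\|_2^2+\|g_n\|_2^2+C .
\]
Insert this into \eqref{A2} with $\ell=\infty$, where $\cD_\infty(\rho_n)=\|\rho_n\|_2^2-M_n^2$ and $\la p_n,\Ht_\infty\rho_n\ra=M_n\|p_n\|_1$. Using \eqref{L4} for the flux, we find
\begin{equation}\label{bounds}
\|\rho_n\|_{L^2(Q)}+\|p_n\|_{L^1(Q)}+\|\F_n\|_{L^{4/3}(Q)}\le C .
\end{equation}
In particular the right sides of \eqref{A1} and \eqref{A2} tend to zero.

\textbf{Step 2: Strong convergence.} For finite $\ell\in\mathcal L$, \eqref{small} and \eqref{bounds} give $\|\nabla\G_\ell\rho_n\|_{L^4(Q)}\le C(\log\frac1\ell)^{-1/4}$. We also have $\|(1-\Ht_\ell)f\|_{-1}^2\le2\cE_\ell(f)$ and $\|(1-\Ht_\ell)f\|_2^2\le\cD_\ell(f)$. So \eqref{A2} yields
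\begin{equation}\label{high}
\limsup_{n\to\infty}\Big(\sup_t\|(1-\Ht_\ell)\rho_n(t)\|_{-1}^2+\|(1-\Ht_\ell)\rho_n\|_{L^2(Q)}^2\Big)\le C\cE_\ell(\rho_0)+\frac C{(\log\frac1\ell)^{1/4}},
\end{equation}
and the right side tends to zero as $\ell\to0$.

By \eqref{A1} and \eqref{bounds}, each function $t\mapsto\la\rho_n(t),e_k\ra$ is uniformly within $o(1)$ of a function whose variation is bounded in $n$. Helly's theorem gives a subsequence along which all these functions converge for every $t$, and
\[
\int_0^t\|p_n\|_1\to m(t)\qquad\text{for every }t .
\]
Here $m$ is nondecreasing, $m(0)=0$, and $m$ is constant on $[T,T']$. Then $\Ht_\ell\rho_n(t)$ converges boundedly in $L^2(\T)$ for every $t$. By \eqref{high}, there is a path $\rho$ such that
\[
\rho_n(t)\to\rho_t\ \text{ in }H^{-1}\text{ for every }t,\qquad\rho_n\to\rho\ \text{ in }L^2(Q).
\]
By \eqref{L4}, $\nabla\G\rho_n\to\nabla\G\rho$ in $L^4(Q)$. By Vitali's theorem, $s_{\eta_n}(\rho_n)\to\sqrt\rho$ in $L^4(Q)$. Hence $\F_n\rightharpoonup\F$ in $L^{4/3}(Q)$, where
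\[
\F=\sqrt\rho\,h,\qquad h=(g+\sqrt\rho\,\V[\rho])\one_{\{t<\tau,\ \rho>0\}}\in L^2(Q).
\]

\textbf{Step 3: A variational inequality.} Let $u\in\cC_\delta$ be a trigonometric polynomial. We have
\[
\tfrac12\|\rho_n-u\|_{-1}^2=\cE(\rho_n)-\la\rho_n,\G u\ra+\cE(u),\qquad\Delta\G u=M-u .
\]
Combine \eqref{A2} for $\ell=\infty$ with \eqref{A1} for the test function $\G u$. The terms containing $p_n$ add up to $\la p_n,u\ra+(M_n-M)\|p_n\|_1$ on the left side, and $\la p_n,u\ra\ge\delta\|p_n\|_1$. Letting $n\to\infty$, we obtain for all $r\le t$
\begin{equation}\label{EVI}
\tfrac12\|\rho_t-u\|_{-1}^2-\tfrac12\|\rho_r-u\|_{-1}^2+\delta(m(t)-m(r))\le\int_r^t\Gamma(t',u)\,\dd t',
\end{equation}
where
\[
\Gamma(t,u)=\la\F_t,\nabla\G(\rho_t-u)\ra-\la\rho_t,\rho_t-u\ra .
\]
Approximation by Fej\'er means extends \eqref{EVI} to all $u\in\cC_\delta\cap L^2$.

\textbf{Step 4: The pressure vanishes.} First take $r=0$ and $u=(1-\delta/M)\Ht_\sigma\rho_0+\delta$ in \eqref{EVI}. Letting $t\downarrow0$ and then $\sigma\downarrow0$ gives $\delta\,m(0+)\le C\delta^2$. Since $\delta$ is arbitrary, $m(0+)=0$.

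Next put $u_t=\Pi_\delta\rho_t$ and
\[
\Theta(t)=\tfrac12\|\rho_t-u_t\|_{-1}^2+\delta m(t).
\]
By Lemma~\ref{lem:proj} and \eqref{L4}, $u\in L^2(Q)$ and $\nabla\G u\in L^4(Q)$. Let $0<\theta<1$. Since $\|\rho_{r+\theta}-u_{r+\theta}\|_{-1}\le\|\rho_{r+\theta}-u_r\|_{-1}$, inequality \eqref{EVI} with $u=u_r$ gives
\[
\Theta(r+\theta)-\Theta(r)\le\int_r^{r+\theta}\Gamma(t,u_r)\,\dd t\qquad\text{for almost every }r\in(0,T'-\theta).
\]
Integrate in $r$ and divide by $\theta$. By \eqref{dist}, the left side is at least $\delta m(T)-\delta m(\theta)-C\delta^2$. As $\theta\to0$ the right side converges to $\int_0^{T'}\Gamma(t,u_t)\,\dd t$, by continuity of time translations in $L^2(Q)$ and $L^{4/3}(Q)$. Therefore \eqref{key} gives
\[
m(T)\le C\delta+C\iint_{\mathcal A_\delta}|h|^2,\qquad\mathcal A_\delta=\{(t,x)\in Q:u_t(x)=\delta\}.
\]
By Lemma~\ref{lem:proj}, $\iint_{\mathcal A_\delta}\rho\le\delta T'$. So $\mathcal A_\delta\cap\{\rho\ge\sqrt\delta\}$ has measure at most $\sqrt\delta\,T'$. The measure of $\{0<\rho<\sqrt\delta\}$ also tends to zero, and $h=0$ on $\{\rho=0\}$. Letting $\delta\to0$ we conclude that $m(T)=0$.

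\textbf{Step 5: Conclusion.} We have shown that $p_n\to0$ in $L^1(Q)$. By \eqref{A1} and \eqref{bounds}, the Fourier coefficients of $\rho_n$ now converge uniformly in time, and $\partial_t\rho=\Delta\rho-\nabla\cdot\F$ with initial value $\rho_0$. With \eqref{high}, this gives convergence in $C([0,T];H^{-1})$.
\end{proof}

For $R>\cE(\rho_0)$, let $\tau_n^R$ be the first time at which $\cE(\rho_n)$ reaches $R$, with $\tau_n^R=T$ if there is no such time.

\begin{corollary}\label{cor:compact}
Let $-\kappa_1M<8\pi$. Every admissible sequence has a subsequence along which $g_n\rightharpoonup g$ and $\rho_n\to\rho$ in $\X$, where $\rho$ solves \eqref{ske} on $[0,T]$ with control $g$. In particular $\I$ has compact sublevel sets in $\X$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:compact} with $R_0=\cE(\rho_0)+1$ and $\tau_n=\tau_n^{R_0}$, and call the limits $\rho^0$ and $\tau^0$. Then $\tau^0>0$, since otherwise $R_0=\cE(\rho_n(\tau_n))\to\cE(\rho_0)$. Fix $t_0\in(0,\tau^0)$ with $\rho^0_{t_0}\in L^2(\T)$.

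Given $R>R_0$, apply the proposition to a further subsequence with $\tau_n=\tau_n^R$. The limit $\rho$ solves \eqref{ske} on an interval $[0,\tau]\supset[0,\tau^0]$ and agrees with $\rho^0$ on $[0,\tau^0]$. By \eqref{free}, $\cE(\rho_\tau)\le R_1$ with $R_1$ independent of $R$. Choose $R>R_1$. Since $\cE(\rho_n(\tau_n^R))\to\cE(\rho_\tau)<R$, we have $\tau_n^R=T$ for large $n$.

By \eqref{ske-energy}, solutions of \eqref{ske} with bounded controls form an admissible sequence with $p_n=0$. The last assertion follows from this and the weak lower semicontinuity of the norm.
\end{proof}

\section{Lower bound for large deviations}\label{sec:lower}

We use a feedback control that cancels the interaction, so that the limiting equation is linear. For $b\in L^2(0,T;L^\infty(\T))$ and a nonnegative path $\rho\in\X$ of constant mass, put
\[
\mathsf g_b[\rho]=\sqrt\rho\,(b-\V[\rho]).
\]
The map $\rho\mapsto\mathsf g_b[\rho]\in L^2(Q_T)$ is continuous for the topology of $\X$. This follows from \eqref{L4}, the bound $|\sqrt\rho-\sqrt{\rho'}|^2\le|\rho-\rho'|$ and dominated convergence. A path solves \eqref{ske} with $g=\mathsf g_b[\rho]$ exactly when
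\begin{equation}\label{linear}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho b),\qquad\rho|_{t=0}=\rho_0 .
\end{equation}
Solutions of \eqref{linear} in $\X$ are unique on every interval $[0,\tau]$. Indeed, after mollification, the difference $z$ of two solutions satisfies $\frac12\|z_t\|_{-1}^2+\int_0^t\|z\|_2^2\le\int_0^t\|b\|_\infty\|z\|_2\|z\|_{-1}$, and Gronwall's lemma applies.

The following approximation is of a standard type; compare \cite{DG87}.

\begin{lemma}\label{lem:dense}
Let $\rho$ solve \eqref{ske} on $[0,T]$ with a control $g$ that vanishes on $\{\rho=0\}$. There are $b^\sigma\in L^2(0,T;L^\infty(\T))$ and nonnegative solutions $\rho^\sigma$ of \eqref{linear} with $b=b^\sigma$ such that $\rho^\sigma\to\rho$ in $\X$ and $\mathsf g_{b^\sigma}[\rho^\sigma]\to g$ in $L^2(Q_T)$ as $\sigma\to0$.
\end{lemma}

\begin{proof}
With $h$ and $\F$ as in Section~\ref{sec:prelim}, set
\[
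(\rho_t^\sigma,b_t^\sigma)=(\Ht_t\rho_0,\,0)\quad(t\le\sigma),\qquad(\rho_t^\sigma,b_t^\sigma)=\Big(\Ht_\sigma\rho_{t-\sigma},\ \frac{\Ht_\sigma\F_{t-\sigma}}{\Ht_\sigma\rho_{t-\sigma}}\Big)\quad(t>\sigma).
\]
Then \eqref{linear} holds, and $\|b_t^\sigma\|_\infty\le C_\sigma\|h_{t-\sigma}\|_2$ for $t>\sigma$. Since $\rho\in\X$ and $\int_0^\sigma\|\Ht_t\rho_0\|_2^2\,\dd t\to0$, we have $\rho^\sigma\to\rho$ in $\X$. By \eqref{hsigma}, $\sqrt{\rho^\sigma}\,b^\sigma\to h$ in $L^2(Q_T)$. By \eqref{L4}, $\sqrt{\rho^\sigma}\,\V[\rho^\sigma]\to\sqrt\rho\,\V[\rho]$ in $L^2(Q_T)$.
\end{proof}

\begin{proof}[Proof of \eqref{LB}]
By Lemma~\ref{lem:dense}, it suffices to consider a nonnegative solution $\hat\rho\in O$ of \eqref{linear} and to prove
\[
\liminf_{\eps\to0}\eps\log\mu^\eps(O)\ge-a\qquad\text{for every }a>\tfrac12\|\mathsf g_b[\hat\rho]\|_{L^2(Q_T)}^2 .
\]
Let $\varsigma^\eps$ be the first time at which $\frac12\int_0^t\|\mathsf g_b[\rho^\eps]\|_2^2$ reaches $a$, with $\varsigma^\eps=T$ if there is none. Define
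\[
g^\eps=P_K\mathsf g_b[\rho^\eps]\one_{\{t\le\varsigma^\eps\}},\qquad
\frac{\dd\Qq^\eps}{\dd\Pp}=\exp\Big(\frac1{\sqrt\eps}\int_0^T\la g^\eps,\dd W_K\ra-\frac1{2\eps}\|g^\eps\|_{L^2(Q_T)}^2\Big).
\]
By Novikov's criterion and Girsanov's theorem, $\Qq^\eps$ is a probability measure of the kind considered in Lemma~\ref{lem:select}. Its relative entropy satisfies $\eps\cH(\Qq^\eps\mid\Pp)=\frac12\E_{\Qq^\eps}\|g^\eps\|_{L^2(Q_T)}^2\le a$.

We claim that $\Qq^\eps(\rho^\eps\in O)\to1$. If not, Lemma~\ref{lem:select} provides an admissible sequence of sample paths with $\rho_n\notin O$. Fix $R>\max_t\cE(\hat\rho_t)$, and apply Proposition~\ref{prop:compact} with $\tau_n=\min(\tau_n^R,\varsigma^{\eps_n})$. On $[0,\tau_n]$ we have $g_n=P_{K(\eps_n)}\mathsf g_b[\widetilde\rho_n]$, so $g=\mathsf g_b[\rho]$ on $[0,\tau]$. Thus $\rho$ solves \eqref{linear} on $[0,\tau]$, and $\rho=\hat\rho$ there. It follows that
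\[
\cE(\rho_n(\tau_n))\to\cE(\hat\rho_\tau)<R,\qquad\frac12\int_0^{\tau_n}\|\mathsf g_b[\rho_n]\|_2^2\to\frac12\int_0^\tau\|\mathsf g_b[\hat\rho]\|_2^2<a .
\]
Hence $\tau_n=T$ for large $n$, and $\rho_n\to\hat\rho$ in $\X$. This contradicts $\rho_n\notin O$ and proves the claim.

The entropy inequality $\Qq(A)\log(1/\Pp(A))\le\cH(\Qq\mid\Pp)+\log2$, with $A=\{\rho^\eps\in O\}$, completes the proof.
\end{proof}

\section{Upper bound for large deviations}\label{sec:upper}

We condition on the rare event and represent the conditioning by a drift. The next lemma is a special case of Girsanov theory under finite entropy \cite{Leo12}. We include the proof because our filtration is general.

\begin{lemma}\label{lem:drift}
Let $\Pp(A)>0$ and $\Qq=\Pp(\cdot\mid A)$. There is a predictable process $g$ such that $\sqrt\eps\,W_K=\sqrt\eps\,\widetilde W_K+\int_0^\cdot g$ under $\Qq$, as in Lemma~\ref{lem:select}, and
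\[
\tfrac12\E_\Qq\|g\|_{L^2(Q_T)}^2\le-\eps\log\Pp(A).
\]
\end{lemma}

\begin{proof}
Let $\beta=(\beta_k)_{|k|\le K}$, and let $Z$ be the density process of $\Qq$, which is a bounded martingale. By Girsanov's theorem for absolutely continuous measures \cite[Theorem III.3.11]{JS03}, $\widetilde\beta=\beta-\int Z_-^{-1}\dd\la Z,\beta\ra$ is a $\Qq$-local martingale. By L\'evy's characterization it is a Brownian motion. By the Kunita--Watanabe inequality, $\beta-\widetilde\beta=\int v\,\dd t$ for a predictable process $v$.

Put $v^j=v\one_{\{|v|\le j\}}$ and $Y_j=\int_0^Tv^j\cdot\dd\beta-\frac12\int_0^T|v^j|^2$. Then $\E_\Pp e^{Y_j}=1$, and Jensen's inequality gives
\[
\frac12\E_\Qq\int_0^T|v^j|^2=\E_\Qq Y_j\le\log\E_\Qq e^{Y_j}\le-\log\Pp(A).
\]
Let $j\to\infty$ and take $g=\sqrt\eps\sum_kv_ke_k$.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume \eqref{standing} and $\eps K(\eps)^2\to0$. Let $D\subset\X$ be closed. If $D$ is bounded in $C([0,T];H^{-1})$, or if $-\kappa_1M<8\pi$, then \eqref{UB} holds.
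\end{proposition}

\begin{proof}
Suppose that $\eps_n\log\mu^{\eps_n}(D)\to-a>-\infty$ along some $\eps_n\to0$, and let $a'>a$. Apply Lemma~\ref{lem:drift} to the events $\{\rho^{\eps_n}\in D\}$, obtaining $\Qq_n$ and $g_n$. By Markov's inequality,
\[
\liminf_{n\to\infty}\Qq_n\big(\tfrac12\|g_n\|_{L^2(Q_T)}^2\le a'\big)\ge1-a/a'>0 .
\]
Lemma~\ref{lem:select} therefore provides an admissible sequence with $\rho_n\in D$ and $\frac12\|g_n\|_{L^2(Q_T)}^2\le a'$. If $D$ is bounded, apply Proposition~\ref{prop:compact} with $\tau_n=T$. If $-\kappa_1M<8\pi$, apply Corollary~\ref{cor:compact}. In both cases a subsequence converges in $\X$ to some $\rho\in D$ with $\I(\rho)\le a'$. Hence $\inf_D\I\le a$.
\end{proof}

This completes the proof of Theorem~\ref{thm:local}.

\section{Optimality of the conditions}\label{sec:opt}

\subsection{The scaling}

\begin{proposition}\label{prop:scaling}
Assume \eqref{standing}. If $\eps_n\to0$ and $\inf_n\eps_nK(\eps_n)^2>0$, then $(\mu^{\eps_n})$ is not tight on $L^1(Q_T)$.
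\end{proposition}

\begin{proof}
Suppose that it is tight. We may assume that $\rho=\rho^{\eps_n}$ converges in law to some $\rho_\infty\ge0$, which has total mass $MT$. We omit the index $n$. Choose $S$ with $S(0)=0$ and $0\le S'\in C_c^\infty((0,\infty))$ such that
\[
c_0:=\E\iint_{Q_T}S'(\rho_\infty)\sqrt{\rho_\infty}>0 .
\]
Constants below may depend on $S$ and on $\inf_n\eps_nK(\eps_n)^2$. Note that $\eps N_K\to\infty$.

Choose $\widetilde S$ vanishing near zero with $|S''|\le\widetilde S''\in C_c^\infty((0,\infty))$. By Step~1 in the proof of Proposition~\ref{prop:energy}, we may test \eqref{ren} for $\widetilde S$ with $\varphi=1$. The functions $\widetilde S''s^2$, $A_{\widetilde S}$ and $B_{\widetilde S}$ are bounded, and $\|\nabla\cdot\V\|_1\le C$. Hence the expected mass of $q_{\widetilde S}$ is at most $C(1+\eps N_K)$, and
\begin{equation}\label{mbound}
\E\|\m_S\|\le C\eps N_K .
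\end{equation}

Fix $\theta\in(0,1)$ and put $\tau=\theta/(\eps N_K)$, so that $\tau\to0$. For $t<T-\tau$ and $r\in[t,t+\tau]$ define the random fields
\[
Z_r=\frac{\nabla\cdot(W_K(r)-W_K(t))}{\sqrt{N_K\tau}},\qquad Y_r=e^{\frac{r-t}{2\tau}}\sin Z_r,\qquad Y_r'=e^{\frac{r-t}{2\tau}}\cos Z_r .
\]
For each $x$, $Z_r(x)$ is a Brownian motion with variance $(r-t)/\tau$. Thus $Y$ and $Y'$ are martingales bounded by $2$, with $Y_t=0$, $Y_t'=1$ and $\dd Y=Y'\dd Z$. Gaussian moment bounds give $\E\|\nabla Y_r\|_3\le CK$ and $\E\|\Delta Y_r\|_1\le CK^2$.

Apply It\^o's product rule to $\la\Ht_\sigma S(\rho),Y\ra$ and let $\sigma\to0$. By \eqref{noise} and the identity $\Sigma_S+A_S=S's$, the covariation term is
\[
-\sqrt{\eps N_K/\tau}\,\la(S's)(\rho),Y'\ra\,\dd r=-\frac{\sqrt\theta}\tau\la(S's)(\rho),Y'\ra\,\dd r .
\]
The stochastic integrals have mean zero, because $S$, $\Sigma_S$ and $A_S$ are bounded. Also $\E\la S(\rho_t),Y_{t+\tau}\ra=0$. Therefore
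\begin{align*}
\frac{\sqrt\theta}\tau\,\E\int_t^{t+\tau}\la(S's)(\rho_r),Y_r'\ra\,\dd r={}&-\E\la S(\rho_{t+\tau})-S(\rho_t),Y_{t+\tau}\ra+\E\int_{(t,t+\tau]\times\T}Y\,\dd\m_S\\
&+\E\int_t^{t+\tau}\big[\la(S+\Phi_S)(\rho),\Delta Y\ra+\la S(\rho)\V,\nabla Y\ra\big]\dd r .
\end{align*}

Integrate over $t\in(0,T-\tau)$. Time translations are uniformly continuous on compact subsets of $L^1(Q_T)$. So tightness implies, for every bounded Lipschitz function $\psi$,
\[
\sup_{0\le\tau'\le\tau}\E\int_0^{T-\tau}\|\psi(\rho_{t+\tau'})-\psi(\rho_t)\|_1\,\dd t\to0 .
\]
Hence the first term on the right tends to zero. The functions $S's_\eta$ converge uniformly to $S'\sqrt{\cdot}$, so on the left we may replace $\rho_r$ by $\rho_t$ at a cost $o(1)$. Since $\E[Y_r'\mid\mathcal F_t]=1$, the left side converges to $\sqrt\theta\,c_0$. Finally, $|\Phi_S|\le C\eps F_K$ and $\|\V\|_{3/2}\le C$. With \eqref{mbound}, the remaining terms are at most
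\[
C\tau\big(\eps N_K+(1+\eps F_K)K^2+K\big)\le C\theta .
\]
We obtain $c_0\le C\sqrt\theta$ for every $\theta\in(0,1)$, which is a contradiction.
\end{proof}

\subsection{The mass}

At critical mass the planar Keller--Segel equation has a family of stationary bubbles related by dilation. Shrinking such a bubble to a point has finite cost.

\begin{proposition}\label{prop:mass}
If $-\kappa_1M\ge8\pi$, then some sublevel set of $\I$ is not relatively compact in $L^1(Q_T)$.
\end{proposition}

\begin{proof}
A path with $\partial_t\rho=-\nabla\cdot\mathbf j$ solves \eqref{ske} with control $g$ whenever
\begin{equation}\label{current}
\sqrt\rho\,g=\mathbf j+\nabla\rho-\rho\V[\rho]\quad\text{up to a divergence-free field}.
\end{equation}

\textbf{Step 1: Truncated bubbles.} Identify $\T$ with $[-\frac12,\frac12)^2$, and put $M_*=-8\pi/\kappa_1\le M$. For $0<\lambda\le1$ define
\[
\phi=(1-64|x|^2)_+^4,\qquad\psi=(1-64|x|^2)_+^3(1+192|x|^2),\qquad d=|x|^2+\lambda^2\phi,\qquad U_\lambda=\frac{M_*\lambda^2\psi}{\pi d^2}.
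\]
Then $\phi\le\psi$, $d\ge c(|x|^2+\lambda^2)$ and $|\nabla\phi|+|\nabla\sqrt\psi|\le C|x|$. Differentiating in $|x|^2$ shows that $U_\lambda$ has mass $M_*|x|^2/d$ in the ball of radius $|x|\le\frac18$. So $U_\lambda$ has total mass $M_*$, and it converges to $M_*\delta_0$ as $\lambda\to0$. Fix $f\ge0$ of mass $M-M_*$, supported in $\{|x|\ge\frac14\}$, with $\sqrt f$ smooth. Put $\rho^\lambda=U_\lambda+f$.

The function $\G(x)+\frac1{2\pi}\log|x|$ is smooth for $|x|\le\frac14$. By Newton's theorem, on $\{|x|<\frac18\}$ and uniformly in $\lambda$,
\[
\V[\rho^\lambda]=-\frac{4x}d+\frac{\kappa_2M_*}{2\pi}\frac{\J x}d+O(1),\qquad\text{while}\qquad\frac{\nabla U_\lambda}{U_\lambda}=-\frac{4x}d-\frac{2\lambda^2\nabla\phi}d+\frac{\nabla\psi}\psi .
\]
The terms $4x/d$ cancel in $\nabla\rho^\lambda-\rho^\lambda\V[\rho^\lambda]$, and $U_\lambda\J x/d$ is divergence free. Moreover $\lambda^2|\nabla\phi|/d\le C$ and $\sqrt{U_\lambda}\,|\nabla\psi|/\psi\le C\lambda|x|/d\le C$. On the support of $f$, the field $\V[\rho^\lambda]$ is bounded uniformly in $\lambda$. Hence
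\[
\nabla\rho^\lambda-\rho^\lambda\V[\rho^\lambda]=\sqrt{\rho^\lambda}\,g^\lambda\quad\text{up to a divergence-free field, with }\|g^\lambda\|_2\le C .
\]
If $\lambda$ depends on time, differentiating $M_*|x|^2/d$ gives $\partial_t\rho^\lambda=-\nabla\cdot\mathbf j$ with
\[
\mathbf j=\frac{\dot\lambda\,\phi}{\lambda\,\psi}\,U_\lambda\,x,\qquad\int\frac{|\mathbf j|^2}{\rho^\lambda}\le\frac{\dot\lambda^2}{\lambda^2}\int|x|^2U_\lambda\le C\dot\lambda^2\Big(1+\log\frac1\lambda\Big).
\]

\textbf{Step 2: Paths of bounded cost.} On $[0,T/4]$ take $\rho_t=\Ht_t\rho_0$, with control $-\sqrt\rho\,\V[\rho]\in L^2$. The endpoint $\rho'=\Ht_{T/4}\rho_0$ is smooth and positive.

On $[T/4,T/2]$ take $\rho_t=\alpha^2\rho'+(1-\alpha^2)\rho^1$, where $\alpha=2-4t/T$ and $\rho^1$ is $\rho^\lambda$ at $\lambda=1$. The current $\mathbf j=2\alpha\dot\alpha\nabla\G(\rho'-\rho^1)$ satisfies $|\mathbf j|^2\le C\rho$. The field $\V[\rho]$ is bounded, and $\|\nabla\sqrt\rho\|_2$ is bounded by convexity of the Fisher information. By \eqref{current}, this piece has finite cost.

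On $[T/2,T]$ take $\rho_t=\rho^{\lambda_n(t)}$ with $\lambda_n(t)=\max(3-4t/T,1/n)$. By Step~1, its cost is at most $C+C\int_0^1\log(1/\lambda)\,\dd\lambda$.

The resulting paths have bounded rate and equal $U_{1/n}+f$ on $[3T/4,T]$. They are not uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Then \eqref{LB}, Proposition~\ref{prop:upper} and Corollary~\ref{cor:compact} give the LDP on $\X$ with good rate function $\I$. The contraction principle transfers it to $L^1(Q_T)$. This proves (ii), which contains (iii).

Assume (iii), with good rate function $\I'$. The $\mu^\eps$-measure of every neighbourhood of the compact set $\{\I'\le1\}$ tends to one. Since $L^1(Q_T)$ is Polish, $(\mu^{\eps_n})$ is tight for every sequence $\eps_n\to0$. Proposition~\ref{prop:scaling} gives $\eps K(\eps)^2\to0$, so \eqref{LB} holds.

Compare \eqref{LB} on an open $L^1$-ball around $\rho$ with the upper bound for $\I'$ on its closure. Shrinking the ball and using the lower semicontinuity of $\I'$ gives $\I'(\rho)\le\I(\rho)$. Thus the sublevel sets of $\I$ are relatively compact in $L^1(Q_T)$, and Proposition~\ref{prop:mass} gives $-\kappa_1M<8\pi$.
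\end{proof}

\end{document}
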